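\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bO}{\mathbb O}
\newcommand{\1}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\eps}{\varepsilon}

\title{Conformal balls, the Albert algebra and a counterexample\\
to the McCarthy Champagne Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real function of $d$ variables acts on commuting $d$-tuples of hermitian matrices. Agler, McCarthy and Young characterized the functions that increase along causal curves of such tuples, and they asked whether these functions preserve the order on convex domains. The McCarthy Champagne Conjecture asserts that they do. We show that it is false for every $d\geq 27$, even for rational functions on arbitrarily small cubes. The counterexample is a coordinate of the Jordan inversion on the non-compactly causal symmetric space of indefinite hermitian $3\times3$ matrices over the octonions. We view a cube of matrices as a conformal ball and move it to a cone on which an Euler flow acts by dilations. There monotonicity turns into convexity, and this yields an inequality that characterizes global monotonicity and that the octonionic inversion violates.
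\end{abstract}

\tableofcontents

\section{Introduction}

By L\"owner's Theorem \cite{Lo34}, a function on an interval preserves the order of hermitian matrices of all sizes if and only if it continues to a holomorphic map of the upper half plane $\Pi$ into its closure. In one variable it does not matter whether monotonicity is required along increasing curves or for all ordered pairs, because an ordered pair is joined by a line segment.

A function $f$ of $d\geq2$ real variables can only be evaluated on {\it commuting} tuples, and the segment between two commuting tuples usually leaves the commuting variety. Hence there are two notions. We call $f$ {\it locally} matrix monotone if it increases along increasing curves of commuting tuples, and {\it globally} matrix monotone if $S\leq T$ implies $f(S)\leq f(T)$. Agler, McCarthy and Young \cite{AMY12} showed that the local property holds if and only if $f$ continues to a Pick--Agler function on $\Pi^d$ (see \cite{Pa19} for the removal of their smoothness assumption). They asked whether it implies the global property on convex domains. Bickel, Pascoe and Tully-Doyle \cite{BPT23} recorded the expected answer as follows.

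\medskip\noindent{\bf McCarthy Champagne Conjecture.}
{\it If a Pick--Agler function on $\Pi^d$ continues analytically, with real values, across an open convex subset $E\subseteq\R^d$, then it is globally matrix monotone on $E$.}
\medskip

The earlier results known to us are all positive. The conjecture holds for rational functions of two variables on rectangles \cite{AMY12}, and it has been established for quasi-rational functions of two variables and for perspective functions of $d$ variables \cite{BPT23}. For functions of non-commuting variables, where segments are available, there is a complete L\"owner theory \cite{PT17}. P\'alfia \cite{Pal22} related global monotonicity on the orthant to the existence of non-commutative lifts.

Our approach has a parallel in the work of Morinelli, Neeb and \'Olafsson \cite{MNO24}, who compare an infinitesimal and a global description of wedge regions in non-compactly causal symmetric spaces. They work with {\it conformal balls}, the translates of the unit ball of the Jordan triple $\mathfrak g_1(h)$ defined by an Euler element $h$. A conformal ball contained in the Bruhat cell is convex \cite[Thm.~4.5]{MNO24}, and $h$ acts on this cell by dilations. Convexity therefore makes the flow of $h$ monotone, and every flow line in the wedge eventually overtakes each point of the wedge \cite[Thm.~5.7, Prop.~5.11]{MNO24}.

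Our argument passes from monotonicity to convexity. The tuples of matrices with spectra in $(-1,1)$ form the unit ball of $\Herm_n(\C)^d$. A Cayley transform moves it to an unbounded conformal ball, the positive cone. Because the dilations overtake every point of this cone, a globally monotone function on it has a convex hypograph in a matricial sense. This imposes one more positivity condition than the Pick--Agler property does. We then test that condition on a causal symmetric space whose Jordan algebra has no matrix representation. Our results are:

\begin{itemize}
\item A bounded $C^1$-function on a cube is globally matrix monotone if and only if it has a system of L\"owner kernels satisfying a {\it gap inequality} (Theorem~\ref{thm:gap}).
\item On the Albert algebra $\Herm_3(\bO)\cong\R^{27}$, in suitable linear coordinates, the function
\[ f(x)=-(x^{-1})_{11} \]
is a Pick--Agler function, and it is locally matrix monotone on the set of invertible elements (Proposition~\ref{prop:local}).
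\item This function has only one system of L\"owner kernels on each cube of invertible elements (Theorem~\ref{thm:unique}).
\item It is globally matrix monotone in some neighborhood of an invertible element $p$ if and only if $f(p)\neq0$ (Theorem~\ref{thm:main}). In particular, the McCarthy Champagne Conjecture is false for all $d\geq27$ (Corollary~\ref{cor:main}).
\end{itemize}

All proofs below are self-contained. We do not decide the conjecture for $2\leq d\leq26$. The matrices that violate monotonicity come from a separation argument and are not written down explicitly.

Several of our tools have predecessors. The passage from monotonicity to a Jensen inequality follows Hansen and Pedersen \cite{HP82}. Supporting pencils are used in \cite{Pal22} to construct non-commutative lifts, and Section~\ref{sec:gap} should be regarded as a kernel version of that argument. Lemma~\ref{lem:affine} is a real analog of the polynomiality of Agler decompositions of rational inner functions \cite{CW99,Kn11}. Amini and Br\"and\'en \cite{AB18} used the Albert algebra to obstruct determinantal representations. The new part is the counterexample in Sections~\ref{sec:albert}--\ref{sec:main}.

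\medskip\noindent{\bf Notation:}
\begin{itemize}
\item $\R_+=(0,\infty)$, and a {\it cube} is a set $p+(-r,r)^d$ with $p\in\R^d$ and $r>0$.
\item $\cC_n(E)$ is the set of $d$-tuples of commuting hermitian $n\times n$ matrices with joint spectrum in $E\subseteq\R^d$. If $S=\sum_a s^aP_a$ is the joint spectral decomposition, then $f(S)=\sum_af(s^a)P_a$. We write $S\leq T$ if $S_j\leq T_j$ for all $j$.
\item $\cM_0(E)$ is the space of finitely supported real signed measures on $E$ of total mass zero.
\item A polynomial is {\it multi-affine} if its degree in each variable is at most one.
\end{itemize}

\section{Matrix monotone functions and L\"owner kernels}

This section fixes the terminology. It also contains a sufficient condition for global monotonicity, which indicates where a counterexample has to be sought.

\begin{defn}
Let $E\subseteq\R^d$ be open and $f\in C^1(E,\R)$.

\noindent(a) $f$ is {\it globally matrix monotone} if $f(S)\leq f(T)$ for all $n$ and all $S\leq T$ in $\cC_n(E)$. If this is only required for tuples of real symmetric matrices, we call $f$ {\it real monotone}.

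\noindent(b) $f$ is {\it locally matrix monotone} if, for each $n$ and each $C^1$-curve $S(t)$ in $\cC_n(E)$ with $S'(0)\geq0$, the derivative of $f(S(t))$ in $t=0$ exists and is positive semidefinite.

\noindent(c) A {\it L\"owner system} for $f$ is a family $K_1,\dots,K_d$ of real positive semidefinite kernels on $E$ with
\begin{equation}\label{eq:loewner}
f(x)-f(x')=\sum_{j=1}^d(x_j-x_j')K_j(x,x')\quad\mbox{and}\quad K_j(x,x)=\partial_jf(x).
\end{equation}
We write $K_j(x,x')=\la u_j(x),u_j(x')\ra$, where $u_j$ takes values in a real Hilbert space.

\noindent(d) A holomorphic function $f$ on $\Pi^d$ is a {\it Pick--Agler function} if there are positive semidefinite kernels $K_j$ on $\Pi^d$ with
\[ f(\zeta)-\overline{f(\zeta')}=\sum_j(\zeta_j-\overline{\zeta_j'})K_j(\zeta,\zeta'). \]
\end{defn}

For a matrix pencil $\Lambda(x)=\Lambda_0+\sum_jx_j\Lambda_j$ and $S\in\cC_n(\R^d)$, we put $\Lambda(S)=\Lambda_0\otimes\1+\sum_j\Lambda_j\otimes S_j$. The next statement is a form of the well-known monotonicity of the inverse on matrices of equal signature.

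\begin{prop}\label{prop:pencil}
Let $\Lambda$ be a hermitian pencil with $\Lambda_1,\dots,\Lambda_d\geq0$ which is invertible on the connected open set $E$. Then $f(x)=-v^*\Lambda(x)^{-1}v$ is globally matrix monotone on $E$ for every vector $v$.
\end{prop}

\begin{proof}
Let $S\leq T$ in $\cC_n(E)$. Both $\Lambda(S)$ and $\Lambda(T)$ are unitarily equivalent to direct sums of $n$ values of $\Lambda$ on $E$. Since $E$ is connected, they are invertible and have the same signature. The ordered eigenvalues of $M_t=(1-t)\Lambda(S)+t\Lambda(T)$ are non-decreasing in $t\in[0,1]$, and each has the same sign at both ends. So $M_t$ is invertible, and
\[ -\tfrac{d}{dt}M_t^{-1}=M_t^{-1}(\Lambda(T)-\Lambda(S))M_t^{-1}\geq0. \]
We integrate and compress with $v\otimes\1$.
\end{proof}

\section{Conformal balls and the gap inequality}\label{sec:gap}

In this section we characterize global monotonicity on cubes. The Cayley transform
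\[ c(x)=\frac{1+x}{1-x}=\frac{2}{1-x}-1 \]
is an order isomorphism from $\{-\1<S<\1\}$ onto $\{S>0\}$. Up to an affine map, it is the limiting case $\|y\|=1$ of the maps $\exp(y)$ in \cite[Ex.~4.3, Prop.~4.4]{MNO24}, in which the image of the ball is convex but unbounded. We first work on this image, where the dilations are available.

\subsection{From monotonicity to convexity}

\begin{lem}\label{lem:jensen}
Let $F\colon\R_+^d\to[0,\infty)$ be real monotone and let $T\in\cC_n(\R_+^d)$ be real. Suppose that $s^1,\dots,s^m\in\R_+^d$ and real symmetric matrices $P_1,\dots,P_m\geq0$ satisfy
\[ \sum_aP_a\leq\1\quad\mbox{and}\quad\sum_as^a_jP_a\leq T_j\quad\mbox{for all }j. \]
Then $\sum_aF(s^a)P_a\leq F(T)$.
\end{lem}

\begin{proof}
Let $\eps>0$ and put $P_0=\1-\sum_{a\geq1}P_a$ and $s^0=(\eps,\dots,\eps)$. The map $Jv=(P_a^{1/2}v)_{a=0}^m$ is an isometry $\R^n\to(\R^n)^{m+1}$. The commuting tuple $S_j=\bigoplus_{a=0}^ms^a_j\1$ satisfies $J^\top S_jJ\leq T_j+\eps$. Now we let the dilations act on the complement of the range of $J$:
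\[ T_j(t):=J(T_j+2\eps)J^\top+e^t(\1-JJ^\top). \]
This is a commuting tuple with spectrum in $\R_+^d$. The compression of $T_j(t)-S_j$ to the range of $J$ is at least $\eps$. Its off-diagonal blocks do not depend on $t$, and its remaining block tends to $+\infty$. Hence $S\leq T(t)$ for large $t$. As $F\geq0$, we obtain
\[ \sum_{a\geq1}F(s^a)P_a\leq J^\top F(S)J\leq J^\top F(T(t))J=F(T+2\eps). \]
The assertion follows for $\eps\to0$.
\end{proof}

\begin{prop}\label{prop:support}
Let $F\colon\R_+^d\to[0,\infty)$ be bounded, $C^1$ and real monotone. Then there exist real positive semidefinite kernels $A_0,\dots,A_d$ on $\R_+^d$ with
\begin{equation}\label{eq:support}
F(\xi)=A_0(\xi,\eta)+\sum_{j=1}^d\xi_jA_j(\xi,\eta)\quad\mbox{and}\quad A_j(\xi,\xi)=\partial_jF(\xi)\quad\mbox{for }j\geq1.
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1:} We construct the kernels on a finite set $\Theta\subseteq\R_+^d$. Let $\mathbf e\in\R^\Theta$ be the vector with all entries $1$, and put $T_j=\operatorname{diag}(\xi_j)_{\xi\in\Theta}$. For a tuple $R=(R_0,\dots,R_d)$ of real positive semidefinite matrices, define
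\[ \Phi(R):=\sup\Big\{\sum_aF(s^a)\la P_a\mathbf e,\mathbf e\ra\colon P_a\geq0,\ \sum_aP_a\leq R_0,\ \sum_as^a_jP_a\leq R_j\Big\}, \]
where the supremum runs over all finite families $(s^a,P_a)$. This function is finite, non-negative, superadditive and positively homogeneous, hence concave. It therefore has a supergradient in the interior point $R^*=(\1,T_1,\dots,T_d)$. By homogeneity, this means that there are real symmetric matrices $A_j$ with
\[ \Phi(R)\leq\sum_{j=0}^d\tr(A_jR_j)\quad\mbox{for all }R,\qquad\mbox{with equality for }R=R^*. \]
Since $\Phi\geq0$, all $A_j$ are positive semidefinite. The choice $R=(P,s_1P,\dots,s_dP)$ with $P\geq0$ shows that
\[ M(s):=A_0+\sum_{j\geq1}s_jA_j-F(s)\,\mathbf e\mathbf e^\top\geq0\quad\mbox{for }s\in\R_+^d. \]
On the other hand, Lemma~\ref{lem:jensen} gives
\[ \sum_{\xi\in\Theta}M(\xi)_{\xi\xi}=\Phi(R^*)-\la F(T)\mathbf e,\mathbf e\ra\leq0. \]
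Thus $M(\xi)_{\xi\xi}=0$ for each $\xi\in\Theta$, and so the entire row $\xi$ of $M(\xi)$ vanishes. This is the first identity in \eqref{eq:support}. The second one holds because $s\mapsto M(s)_{\xi\xi}$ has a minimum in $s=\xi$.

\noindent{\bf Step 2:} Put $m_0=F$ and $m_j=\partial_jF$ for $j\geq1$. The matrices from Step~1, extended by zero, satisfy $|A_j(\xi,\eta)|^2\leq m_j(\xi)m_j(\eta)$. The tuples of functions on $\R_+^d\times\R_+^d$ with these bounds form a compact space with respect to pointwise convergence. Those which are positive semidefinite and satisfy \eqref{eq:support} on $\Theta$ form a non-empty closed subset, which decreases with $\Theta$. Any point in the intersection of these subsets has the required properties.
\end{proof}

The kernels $A_1,\dots,A_d$ form a L\"owner system for $F$. The additional kernel $A_0$ has the diagonal $F-\sum_j\xi_j\partial_jF$, which measures the failure of $F$ to commute with the dilations.

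\subsection{The gap inequality}

\begin{thm}[Gap Theorem]\label{thm:gap}
For a bounded $C^1$-function $f$ on the cube $B=p+(-r,r)^d$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $f$ is globally matrix monotone.
\item[\rm(b)] $f$ is real monotone.
\item[\rm(c)] $f$ has a L\"owner system such that
\begin{equation}\label{eq:gap}
\sum_j\Big\|\int(x_j-p_j)u_j\,d\mu\Big\|^2\geq r^2\sum_j\Big\|\int u_j\,d\mu\Big\|^2\quad\mbox{for all }\mu\in\cM_0(B).
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}
We may assume that $p=0$, $r=1$ and $f\geq0$. Write $\xi_j=c(x_j)$, $\eta_j=c(x_j')$ and $F(\xi)=f(x)$. Then $f$ has property (a) or (b) if and only if $F$ has it on $\R_+^d$. The relation
\[ A_j(\xi,\eta)=\tfrac12(1-x_j)(1-x_j')K_j(x,x') \]
is a bijection between the L\"owner systems for $F$ and those for $f$, because $\xi_j-\eta_j=2(x_j-x_j')/((1-x_j)(1-x_j'))$. Moreover, $\xi_jA_j=\frac12(1+x_j)(1-x_j')K_j$. Identifying measures by means of $c$ and using the symmetry of $K_j$, we find
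\[ \iint\xi_jA_j\,d\mu\,d\mu=\tfrac12\iint(1-x_jx_j')K_j\,d\mu\,d\mu. \]
So \eqref{eq:gap} is equivalent to
\begin{equation}\label{eq:gap2}
\sum_j\iint\xi_jA_j(\xi,\eta)\,d\mu(\xi)\,d\mu(\eta)\leq0\quad\mbox{for all }\mu\in\cM_0(\R_+^d).
\end{equation}

\noindent(a) $\Rightarrow$ (b) is trivial.

\noindent(b) $\Rightarrow$ (c): We integrate the first identity in \eqref{eq:support} against $\mu\otimes\mu$. Its left hand side contributes zero because $\mu$ has total mass zero, and $A_0$ contributes a non-negative number. This gives \eqref{eq:gap2}.

\noindent(c) $\Rightarrow$ (a): Write $A_j(\xi,\eta)=\la v_j(\xi),v_j(\eta)\ra$. Let $S=\sum_as^aP_a$ and $T=\sum_bt^bQ_b$ be in $\cC_n(\R_+^d)$ with $D_j:=T_j-S_j\geq0$. For $\phi\in\C^n$ we put
\[ \alpha_j=\sum_av_j(s^a)\otimes P_a\phi\quad\mbox{and}\quad\beta_j=\sum_bv_j(t^b)\otimes Q_b\phi, \]
and we let matrices act on the second factor. By \eqref{eq:loewner},
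\[ \la(F(T)-F(S))\phi,\phi\ra=\sum_{a,b}\big(F(t^b)-F(s^a)\big)\la P_a\phi,Q_b\phi\ra=\sum_j\la D_j\alpha_j,\beta_j\ra. \]
The $\C^n$-valued measure $\sum_b\delta_{t^b}Q_b\phi-\sum_a\delta_{s^a}P_a\phi$ has total mass zero. Applying \eqref{eq:gap2} to its $2n$ real components and adding, we get
\begin{align*}
0&\geq\sum_j\operatorname{Re}\la T_j\beta_j-S_j\alpha_j,\beta_j-\alpha_j\ra\\
&=\sum_j\Big(\la S_j(\beta_j-\alpha_j),\beta_j-\alpha_j\ra+\la D_j\beta_j,\beta_j\ra-\operatorname{Re}\la D_j\alpha_j,\beta_j\ra\Big).
\end{align*}
The first two terms are non-negative, so that $F(S)\leq F(T)$.
\end{proof}

For $d=1$, inequality \eqref{eq:gap} is Kre\u{\i}n's condition for a symmetric operator to have a selfadjoint extension without spectrum in $(p-r,p+r)$.

\section{The inversion of the Albert algebra}\label{sec:albert}

We now introduce the counterexample and verify that it satisfies the hypothesis of the conjecture. All we need to know about the octonions is that there are symmetric, pairwise anticommuting involutions $\gamma_1,\dots,\gamma_9$ of $\R^{16}$ with the following properties (Appendix~\ref{app}):
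\begin{itemize}
\item[(C1)] $\sum_{i=1}^9\la\gamma_ib,b\ra^2=\|b\|^4$ for all $b\in\R^{16}$.
\item[(C2)] Every matrix commuting with all $\gamma_i$ is a multiple of $\1$.
\end{itemize}

\subsection{A pencil for the inversion}

For $z=(z_0,\dots,z_9)\in\R^{10}$, put
\[ \gamma(z)=z_0\1+\sum_{i=1}^9z_i\gamma_i,\qquad\tilde\gamma(z)=z_0\1-\sum_{i=1}^9z_i\gamma_i,\qquad\Delta(z)=z_0^2-\sum_{i=1}^9z_i^2, \]
so that $\gamma(z)\tilde\gamma(z)=\tilde\gamma(z)\gamma(z)=\Delta(z)\1$. On the $27$-dimensional space $V=\R\oplus\R^{16}\oplus\R^{10}$, with elements $x=(t,b,z)$, we define
\[ N(x)=t\Delta(z)-\la\tilde\gamma(z)b,b\ra,\qquad
L(x)=\begin{pmatrix}t&b^\top\\ b&\gamma(z)\end{pmatrix},\qquad
w(x)=\begin{pmatrix}\Delta(z)\\-\tilde\gamma(z)b\end{pmatrix}. \]
If $e_0$ is the first basis vector of $\R^{17}$, then
\begin{equation}\label{eq:Lw}
L(x)w(x)=N(x)e_0.
\end{equation}
On $\Omega:=\{x\in V\colon N(x)\neq0\}$ we consider
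\[ y(x):=\frac{w(x)}{N(x)}\qquad\mbox{and}\qquad f(x):=-\la y(x),e_0\ra=-\frac{\Delta(z)}{N(x)}. \]

\begin{rem}
Appendix~\ref{app} identifies $V$ with $\Herm_3(\bO)$. Then $N$ is the determinant, $y(x)$ is the first column of the Jordan inverse $x^{-1}$, and $f(x)=-(x^{-1})_{11}$ (cf.\ \cite{FK94}). The elements of signature $(2,1)$ form a component of $\Omega$ isomorphic to $\R_+\times E_{6(-26)}/F_{4(-20)}$. This is the octonionic analog of the causal symmetric spaces of indefinite matrices in \cite[Ex.~3.10]{MNO24}.
\end{rem}

\begin{lem}\label{lem:basis}
There exists a basis $c_1,\dots,c_{27}$ of $V$ with the following properties:
\begin{itemize}
\item[\rm(a)] $L_j:=L(c_j)\geq0$ for all $j$, and $\sum_jL_j$ is positive definite.
\item[\rm(b)] $\Delta$ and $N$ are multi-affine in the corresponding coordinates.
\end{itemize}
\end{lem}

\begin{proof}
For $b\in\R^{16}$, let
\[ \sigma(b)=\tfrac12\big(\|b\|^2,\la\gamma_1b,b\ra,\dots,\la\gamma_9b,b\ra\big)\quad\mbox{and}\quad c_b=(1,b,\sigma(b)). \]
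The $27$ components of $c_b$ are linearly independent functions of $b$. Hence we can choose a basis of $V$ among the vectors $c_b$.

By (C1), $\Delta(\sigma(b))=0$. For $\|b\|=1$, the operator $\Gamma=\sum_i\la\gamma_ib,b\ra\gamma_i$ is a symmetric involution with $\la\Gamma b,b\ra=1$, so that $\Gamma b=b$. It follows that, for every $b$, the operator $\gamma(\sigma(b))$ is $\|b\|^2$ times an orthogonal projection fixing $b$, and that $\tilde\gamma(\sigma(b))b=0$.

\noindent(a) We have just seen that $\gamma(\sigma(b))\geq bb^\top$, which means that $L(c_b)\geq0$. If $\sum_j\la L_jv,v\ra=0$, then $L_jv=0$ for all $j$, hence $L(x)v=0$ for all $x\in V$. Since $\1\in L(V)$, we get $v=0$.

\noindent(b) The partial derivatives of $N$ are
\[ \partial_tN=\Delta(z),\quad\nabla_bN=-2\tilde\gamma(z)b,\quad\partial_{z_0}N=2tz_0-\|b\|^2,\quad\partial_{z_i}N=\la\gamma_ib,b\ra-2tz_i. \]
They all vanish in $c_b$. As $N$ is a cubic form, the coefficients of $s^2$ and $s^3$ in $N(x+sc_b)$ are $dN(c_b)x$ and $\frac13dN(c_b)c_b$, hence zero. The coefficient of $s^2$ in $\Delta(z+s\sigma(b))$ vanishes as well.
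\end{proof}

From now on we identify $V$ with $\R^{27}$ by such a basis, so that $L(x)=\sum_jx_jL_j$.

\begin{prop}\label{prop:local}
The rational function $f$ has the following properties:
\begin{itemize}
\item[\rm(a)] It is holomorphic on $\Pi^{27}$, and it is a Pick--Agler function.
\item[\rm(b)] The kernels $\la L_jy(x),y(x')\ra$ form a L\"owner system for $f$ on $\Omega$.
\item[\rm(c)] It is locally matrix monotone on $\Omega$.
\end{itemize}
\end{prop}

\begin{proof}
(a) For $\zeta=(t,b,z)\in\Pi^{27}$, the imaginary part of $L(\zeta)$ is positive definite by Lemma~\ref{lem:basis}(a). Hence $L(\zeta)$ and its block $\gamma(z)$ are invertible. In particular $z\neq0$, so that $\Delta(z)\1=\gamma(z)\tilde\gamma(z)\neq0$. Now \eqref{eq:Lw} shows that $N(\zeta)\neq0$. From $L(\zeta)y(\zeta)=e_0$ we derive
\[ f(\zeta)-\overline{f(\zeta')}=y(\zeta')^*\big(L(\zeta)-L(\zeta')^*\big)y(\zeta)=\sum_j(\zeta_j-\overline{\zeta_j'})\,y(\zeta')^*L_jy(\zeta). \]

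\noindent(b) The same identity holds for points of $\Omega$, and it yields $\partial_jf=\la L_jy,y\ra$.

\noindent(c) For $S=\sum_as^aP_a\in\cC_n(\Omega)$, put $Y(S)=\sum_ay(s^a)\otimes P_a$. The entries of this column are rational functions of $S$, so $Y$ is continuous. From $L(S)Y(S)=e_0\otimes\1$ we obtain
\[ f(T)-f(S)=Y(T)^*\Big(\sum_jL_j\otimes(T_j-S_j)\Big)Y(S)\quad\mbox{for }S,T\in\cC_n(\Omega). \]
Along a $C^1$-curve with $S(0)=S$ and $S'(0)\geq0$, the derivative of $f(S(t))$ in $0$ therefore exists and equals $Y(S)^*\big(\sum_jL_j\otimes S_j'(0)\big)Y(S)\geq0$.
\end{proof}

\subsection{The quadratic map $w$}

The next two lemmas describe the quadratic forms vanishing on the zero set of $w$, and the linear relations between the components of $w$. Note that the range of $w$ has interior points, because
\begin{equation}\label{eq:open}
w\big(0,b,(z_0,0,\dots,0)\big)=(z_0^2,-z_0b).
\end{equation}

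\begin{lem}\label{lem:quadrics}
If a real quadratic form $q$ on $V$ vanishes on $w^{-1}(0)$, then $q=\la v,w\ra$ for some $v\in\R^{17}$.
\end{lem}

\begin{proof}
The set $w^{-1}(0)$ consists of all $(t,b,z)$ with $\Delta(z)=0$ and $\tilde\gamma(z)b=0$. It contains all points with $z=0$, so every monomial of $q$ involves $z$:
\[ q(t,b,z)=t\,\nu(z)+\la M(z),b\ra+q_0(z), \]
where $\nu$ and $M$ are linear. It also contains $(t,0,z)$ for all $t$ and all $z$ on the light cone $\Delta=0$. Hence $\nu$ and $q_0$ vanish on the light cone. This implies that $\nu=0$ and $q_0\in\R\Delta$.

For $\Delta(z)=0$, the range of $\gamma(z)$ is contained in the kernel of $\tilde\gamma(z)$, hence orthogonal to $M(z)$. So the quadratic map $\gamma(z)M(z)$ vanishes on the light cone, and therefore $\gamma(z)M(z)=\Delta(z)\beta$ for some $\beta\in\R^{16}$. Multiplying by $\tilde\gamma(z)$, we find $M(z)=\tilde\gamma(z)\beta$. Thus $\la M(z),b\ra=\la\beta,\tilde\gamma(z)b\ra$.
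\end{proof}

\begin{lem}\label{lem:syzygy}
Let $\ell\colon V\to\R^{17}$ be affine and $\lambda\in\R$, and suppose that $\la\ell(x),w(x)\ra=\lambda N(x)$ for all $x$. Then there exists a $v\in\R^{17}$ with $\ell(x)=L(x)v$ for all $x$.
\end{lem}

\begin{proof}
The terms of degree two give $\la\ell(0),w\ra=0$, so that $\ell$ is linear by \eqref{eq:open}. In view of \eqref{eq:Lw}, we may subtract $\lambda L(x)e_0$ and assume that $\lambda=0$. Write
\[ \ell(t,b,z)=\big(\alpha t+\la\beta,b\ra+\nu(z),\ \ ta+Rb+M(z)\big), \]
where $\alpha\in\R$, $a,\beta\in\R^{16}$ and $\nu,R,M$ are linear. The assumption becomes
\[ \big(\alpha t+\la\beta,b\ra+\nu(z)\big)\Delta(z)=\la ta+Rb+M(z),\tilde\gamma(z)b\ra, \]
and we compare degrees in $b$. In degree zero we find $\alpha=0$ and $\nu=0$. In degree one we find $\Delta(z)\beta=\tilde\gamma(z)(ta+M(z))$, so that $a=0$ and $M(z)=\gamma(z)\beta$. In degree two we find
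\[ R+R^\top=0\quad\mbox{and}\quad\gamma_iR+R^\top\gamma_i=0\quad\mbox{for }i=1,\dots,9. \]
So $R$ is skew-symmetric and commutes with all $\gamma_i$, and (C2) implies that $R=0$. We conclude that $\ell(x)=L(x)(0,\beta)$.
\end{proof}

\section{Uniqueness of the L\"owner system}

Theorem~\ref{thm:gap} only asserts that {\it some} L\"owner system satisfies the gap inequality. In this section we show that our function leaves no choice.

\begin{lem}\label{lem:affine}
Let $P$ and $Q$ be real multi-affine polynomials, let $B$ be a cube on which $Q$ has no zeros, and let $\la u_j(x),u_j(x')\ra$ be a L\"owner system for $P/Q$ on $B$. Then each $W_j:=Qu_j$ is a multi-affine polynomial with vector coefficients.
\end{lem}

\begin{proof}
By \eqref{eq:loewner},
\begin{equation}\label{eq:bezout}
P(x)Q(x')-P(x')Q(x)=\sum_k(x_k-x_k')\la W_k(x),W_k(x')\ra.
\end{equation}
Moreover, $\|W_j\|^2=D_j:=Q\,\partial_jP-P\,\partial_jQ$, and this polynomial does not depend on $x_j$.

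\noindent{\bf Step 1:} $W_j$ does not depend on $x_j$. If $x\neq x'$ differ only in the coordinate $j$, the left hand side of \eqref{eq:bezout} equals $(x_j-x_j')D_j(x)$. Hence
\[ \la W_j(x),W_j(x')\ra=\|W_j(x)\|^2=\|W_j(x')\|^2, \]
which means that $W_j(x)=W_j(x')$.

\noindent{\bf Step 2:} $W_j$ is affine in $x_i$ for $i\neq j$. Let $x^1,x^2,x^3\in B$ differ only in the coordinate $i$, and let $a_1,a_2,a_3\in\R$ satisfy $\sum_\nu a_\nu=\sum_\nu a_\nu x_i^\nu=0$. We have to show that $W:=\sum_\nu a_\nu W_j(x^\nu)$ vanishes.

Fix $\rho\in\{1,2,3\}$, and obtain $x'\in B$ from $x^\rho$ by adding a small $s\neq0$ to the coordinate $j$. We evaluate \eqref{eq:bezout} in $(x^\nu,x')$, multiply by $a_\nu$ and sum over $\nu$. The left hand side is affine in $x_i$, so it contributes zero. On the right only $k=i$ and $k=j$ occur. By Step~1, the term $k=i$ is affine in $x_i$ and also contributes zero. What remains is
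\[ 0=-s\la W,W_j(x')\ra=-s\la W,W_j(x^\rho)\ra. \]
So $W$ is orthogonal to the three vectors of which it is a linear combination, and $W=0$.

Finally, a function on a cube which is affine in each variable is a multi-affine polynomial.
\end{proof}

\begin{thm}[Uniqueness Theorem]\label{thm:unique}
On every cube $B\subseteq\Omega$, the only L\"owner system for $f$ is
\[ K_j(x,x')=\la L_jy(x),y(x')\ra. \]
\end{thm}

\begin{proof}
Let $\la u_j(x),u_j(x')\ra$ be a L\"owner system on $B$. By Lemmas~\ref{lem:basis}(b) and~\ref{lem:affine}, $W_j=Nu_j$ extends to a polynomial map from $V$ to a finite-dimensional euclidean space. Proposition~\ref{prop:local}(b) shows that
\begin{equation}\label{eq:norm}
\|W_j\|^2=N^2\partial_jf=\la L_jw,w\ra
\end{equation}
holds on $B$, hence on all of $V$. The right hand side is homogeneous of degree four. Looking at the homogeneous parts of $W_j$ of lowest and highest degree, we see that $W_j$ is homogeneous of degree two.

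By \eqref{eq:norm}, the components of $W_j$ vanish on $w^{-1}(0)$. Lemma~\ref{lem:quadrics} therefore provides a linear map $G_j$ with $W_j=G_jw$. The quadratic form of $G_j^\top G_j-L_j$ vanishes on the range of $w$, which has interior points by \eqref{eq:open}. Thus $G_j^\top G_j=L_j$, and $u_j=G_jy$ gives the assertion.
\end{proof}

\section{Failure of global monotonicity}\label{sec:main}

On the hypersurface $\Delta=0$ in $\Omega$, the function $f$ is regular but the pencil $L$ is singular. We now show that a vector in its kernel is represented by a measure violating the gap inequality.

\begin{lem}\label{lem:measure}
Let $B\subseteq\Omega$ be a cube with center $p$, and let $\kappa\in\ker L(p)$. Then there exists a $\mu\in\cM_0(B)$ with
\[ \int y\,d\mu=\kappa\quad\mbox{and}\quad\int(x_j-p_j)\,y\,d\mu=0\quad\mbox{for }j=1,\dots,27. \]
\end{lem}

\begin{proof}
We have to show that $(0,\kappa,0,\dots,0)$ lies in the linear span of the vectors
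\[ \big(1,\ y(x),\ (x_1-p_1)y(x),\ \dots,\ (x_{27}-p_{27})y(x)\big),\qquad x\in B. \]
Let $(-\lambda,\beta_0,\beta_1,\dots,\beta_{27})$ be orthogonal to all of them, and put $\ell(x)=\beta_0+\sum_j(x_j-p_j)\beta_j$. Then $\la\ell,w\ra=\lambda N$ holds on $B$, hence on $V$. By Lemma~\ref{lem:syzygy}, $\beta_0=\ell(p)$ lies in the range of the symmetric matrix $L(p)$. So $\la\beta_0,\kappa\ra=0$, as required.
\end{proof}

\begin{thm}[Main Theorem]\label{thm:main}
For $p\in\Omega$, the following assertions hold:
\begin{itemize}
\item[\rm(a)] If $f(p)\neq0$, then $f$ is globally matrix monotone in a neighborhood of $p$.
\item[\rm(b)] If $f(p)=0$, then for every neighborhood $E\subseteq\Omega$ of $p$ there exist $n\in\mathbb N$ and tuples $S,T\in\cC_n(E)$ of real symmetric matrices with
\[ S\leq T\quad\mbox{and}\quad f(S)\not\leq f(T). \]
\end{itemize}
\end{thm}

\begin{proof}
Write $p=(t,b,z)$.

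\noindent(a) Since $\Delta(z)\neq0$, the block $\gamma(z)$ of $L(p)$ is invertible, and its Schur complement $N(p)/\Delta(z)$ is non-zero. So $L$ is invertible on a cube around $p$, where $f=-e_0^\top L^{-1}e_0$. Now Proposition~\ref{prop:pencil} applies.

\noindent(b) We have $\Delta(z)=0$, and $z\neq0$ because $N(p)\neq0$. Hence $\gamma(z)$ is a non-zero multiple of $\1+\Gamma$, where $\Gamma$ is a symmetric involution of trace zero. Its kernel has dimension $8$, so it contains a vector $\kappa'\neq0$ orthogonal to $b$. Then $\kappa:=(0,\kappa')$ lies in $\ker L(p)$.

Choose a cube $B=p+(-r,r)^{27}$ whose closure is contained in $E$, and assume that $f$ is real monotone on $B$. By Theorem~\ref{thm:gap}, some L\"owner system on $B$ satisfies \eqref{eq:gap}. By Theorem~\ref{thm:unique}, we may take $u_j=L_j^{1/2}y$. For the measure $\mu$ from Lemma~\ref{lem:measure}, the gap inequality then reads
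\[ 0\geq r^2\sum_j\la L_j\kappa,\kappa\ra. \]
This contradicts Lemma~\ref{lem:basis}(a).
\end{proof}

\begin{cor}\label{cor:main}
For every $d\geq27$, there exist a cube $E\subseteq\R^d$ and a rational Pick--Agler function which is real analytic and locally matrix monotone on $E$, but not globally matrix monotone on $E$. In particular, the McCarthy Champagne Conjecture is false.
\end{cor}

\begin{proof}
Let $b$ be a unit vector with $\gamma_9b=-b$ and let $z=(1,0,\dots,0,1)$. Then $p=(0,b,z)$ satisfies $\Delta(z)=0$ and $N(p)=-2$. For $d=27$, the assertion now follows from Proposition~\ref{prop:local} and Theorem~\ref{thm:main}(b). For $d>27$, we consider $f$ as a function that does not depend on the additional variables, and we extend $S$ and $T$ by the same scalar matrices.
\end{proof}

\begin{rem}
The construction depends on the non-associativity of $\bO$. For $\mathbb F=\R,\C,\mathbb H$, the elements of $\Herm_3(\mathbb F)$ are represented by complex hermitian matrices of size $3$ or $6$. So Proposition~\ref{prop:pencil} shows that, in the coordinates of any basis of positive semidefinite elements, $-(x^{-1})_{11}$ is globally matrix monotone on each connected open set of invertible elements.

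For $\mathbb F=\R$, the vector $\kappa'$ does not exist. For $\mathbb F=\C,\mathbb H$, right multiplication by an imaginary unit is a skew-symmetric operator commuting with the $\gamma_i$. It produces additional relations in Lemma~\ref{lem:syzygy}, and these rule out the measure $\mu$. Over $\bO$, property (C2) says that no such operator exists.
\end{rem}

\appendix
\section{The Clifford system on $\bO^2$}\label{app}

We identify $\R^{16}$ with $\bO^2$ and use the standard identities
\[ \la au,v\ra=\la u,\bar av\ra,\qquad\bar a(au)=|a|^2u,\qquad|au|=|a||u| \]
for octonions. Let $a_1,\dots,a_8$ be an orthonormal basis of $\bO$ and put
\[ \gamma_i(b_1,b_2)=(a_ib_2,\bar a_ib_1)\quad\mbox{for }i\leq8,\qquad\gamma_9(b_1,b_2)=(b_1,-b_2). \]
These operators are symmetric. Polarizing $\bar a(au)=|a|^2u$ shows that they are anticommuting involutions.

For $b_2\neq0$, the vectors $a_ib_2/|b_2|$ form an orthonormal basis of $\bO$. Therefore
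\[ \sum_{i=1}^9\la\gamma_ib,b\ra^2=4\sum_{i=1}^8\la a_ib_2,b_1\ra^2+\big(|b_1|^2-|b_2|^2\big)^2=\big(|b_1|^2+|b_2|^2\big)^2. \]
This also holds for $b_2=0$, and it proves (C1).

For $I\subseteq\{1,\dots,8\}$, let $\gamma_I$ be the ordered product of the $\gamma_i$, $i\in I$. If $|I|$ is odd, then $\gamma_I$ anticommutes with $\gamma_9$. If $|I|>0$ is even, then it anticommutes with $\gamma_i$ for $i\in I$. Hence $\tr\gamma_I=0$ for $I\neq\emptyset$, and the $256$ matrices $\gamma_I$ are orthogonal with respect to the trace form. So they span $M_{16}(\R)$, which proves (C2).

Finally, with $a=\sum_{i=1}^8z_ia_i$, the map
\[ (t,b,z)\mapsto\begin{pmatrix}t&\bar b_1&\bar b_2\\ b_1&z_0+z_9&a\\ b_2&\bar a&z_0-z_9\end{pmatrix} \]
identifies $V$ with $\Herm_3(\bO)$, and it identifies
\[ N(t,b,z)=t\Delta(z)-(z_0-z_9)|b_1|^2-(z_0+z_9)|b_2|^2+2\la ab_2,b_1\ra \]
with the determinant.

\end{document}
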